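\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[The Characterization Problem without small primes]{On the Characterization Problem for Krull Monoids Whose Class Number Has No Small Prime Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. Apart from a few very small groups, the system of length sets of $H$ is conjectured to determine $G$. We prove this whenever $|G|$ has no prime divisor below $C(\log|G|)^{16}$, where $C$ is an absolute constant. Nothing is assumed about the cyclic factors of $G$ or about its Davenport constant. For arbitrary $G$, we show that the system determines the classical lower bound $\mathsf D^*(G)$ for the Davenport constant up to an error of $C(\log|G|)^{16}$. Both results rest on a structure theorem for products of two minimal zero-sum sequences, which we prove with the geometry of numbers.
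\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

The ring of integers of a number field is factorial exactly when its class group is trivial. By a theorem of Carlitz, its class number is at most two exactly when no element has two factorizations of different lengths. These facts suggest that the whole class group might be recovered from the lengths of factorizations. The question has guided much of the work on Krull monoids, and we refer to \cite{GHK,GZsurvey} for its history.

For an element $a$ of an atomic monoid $H$, let $\mathsf L(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms, and let $\mathcal L(H)$ be the collection of these sets. Suppose that $H$ is a Krull monoid with finite class group $G$ and that every class contains a prime divisor, as happens for rings of integers. Then $\mathcal L(H)$ equals the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$ \cite[Theorem 3.4.10]{GHK}. The Characterization Problem asks whether
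\[
 \mathcal L(G)=\mathcal L(G')\quad\Longrightarrow\quad G\cong G'
\]
for all finite abelian groups $G$ and $G'$ with Davenport constant $\mathsf D(G)\ge4$.

Geroldinger and Schmid \cite{GS} answered the question for groups of rank two. Some further groups were characterized through products of two atoms \cite{BGGP}. The homocyclic groups $C_n^r$ were studied in \cite{Sc,GZ2,Z1,Z2}, and Zhong \cite{Z3} recently completed that case. To our knowledge, no infinite family of groups with three or more distinct invariant factors has been treated. Our main result places a condition on the order of the group only.

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. Let $G$ be a nontrivial finite abelian group such that every prime divisor of $|G|$ is at least $C(\log|G|)^{16}$. If $G'$ is a finite abelian group with $\mathcal L(G')=\mathcal L(G)$, then $G'\cong G$.
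\end{theorem}

The rank of $G$, the number of its distinct invariant factors, and the number of primes dividing its order may all be arbitrarily large.

Our second result holds for all groups. If $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$, set $\mathsf D^*(G)=1+\sum_{i=1}^r(n_i-1)$.

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that
\[
 |\mathsf D^*(G)-\mathsf D^*(G')|\le C(\log|G|)^{16}
\]
for all finite abelian groups $G,G'$ with $\mathsf D(G)\ge4$ and $\mathcal L(G)=\mathcal L(G')$.
\end{theorem}

Both constants are effective. It is classical that $\mathcal L(G)$ determines $\mathsf D(G)$, but this does not give Theorem \ref{t2}. Indeed, Wang \cite{Wa} showed that $\mathsf D(G)-\mathsf D^*(G)\ge m$ for $G=C_m\oplus C_{3m}^3\oplus C_{6m}$, and $\mathsf D(G)$ can exceed $\mathsf D^*(G)$ even for homocyclic groups \cite{GGWZ}.

The possible gap between these two constants is the main obstacle. If a product $UV$ of two atoms has a factorization of length $\mathsf D(G)$, then $V=-U$. The length sets that one can write down from a basis of $G$, however, have maximum at most $\mathsf D^*(G)$. We isolate a property of a length set which, when its maximum is close to $\mathsf D^*(G)$, forces $V$ to agree with $-U$ in all but a few terms. This is Theorem \ref{t3}, and it holds whatever the value of $\mathsf D(G)$.

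Section \ref{s2} contains notation and preliminaries. Section \ref{s3} treats long sequences with distinct subsums, and Section \ref{s4} proves Theorem \ref{t3}. In Section \ref{s5} we bound the rank of $G'$ in terms of $G$. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s6}. The Characterization Problem remains open in general, and Section \ref{s7} describes what our method leaves unresolved.

\section{Background on zero-sum sequences and finite abelian groups}\label{s2}

Our notation follows \cite{GHK}. For integers $a,b$, we write $[a,b]$ for the set of integers between $a$ and $b$. Throughout, $G$ is a nontrivial finite abelian group and
\[
 \text{$N\ge2$ is an integer with $|G|\le2^N$.}
\]
We list the invariant factors in decreasing order. Thus
\[
 G\cong C_{q_1}\oplus\cdots\oplus C_{q_r}\quad\text{with}\quad 1<q_r\mid\cdots\mid q_1,
\]
where $q_1=\exp(G)$ and $r=\mathsf r(G)\le N$. We set $q_j=1$ for $j>r$.

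A sequence $S$ over $G$ is a finite multiset of elements of $G$, written multiplicatively. We denote its length by $|S|$, its sum by $\sigma(S)$, its support by $\supp(S)$, and the multiplicity of $g$ by $\mathsf v_g(S)$. Its cross number is $\mathsf k(S)=\sum_g\mathsf v_g(S)/\ord(g)$. We write $T\mid S$ if $T$ is a subsequence of $S$, and $-S$ for the sequence of the negatives of its terms. The set $\Sigma_0(S)$ consists of all $\sigma(T)$ with $T\mid S$, including $0$. When a sequence is decomposed in two ways, we regard its terms as labelled.

A sequence is zero-sum free if no nontrivial subsequence has sum zero. An atom is a minimal nontrivial zero-sum sequence, and $\mathsf D(G)$ is the maximal length of an atom. We call an atom of length two a \emph{pair}. For a zero-sum sequence $B$, the set $\mathsf L(B)$ consists of the lengths of its factorizations into atoms, and $\mathcal L(G)$ is the collection of all these sets.

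\begin{lemma}\label{l1}
We have $\mathsf D(G)\le N\exp(G)$. If $\mathsf D(G)\ge4$ and $G'$ is a finite abelian group with $\mathcal L(G')=\mathcal L(G)$, then the following hold.
\begin{enumerate}
\item $\max\{\exp(G)-2,\mathsf r(G)-1\}=\max\{\exp(G')-2,\mathsf r(G')-1\}$.
\item If one of the two groups embeds in the other, then $G\cong G'$.
\item If $\exp(G)\ge2\mathsf r(G)+3$, then $\exp(G')=\exp(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the bound $\mathsf D(G)\le q_1(1+\log(|G|/q_1))$ of van Emde Boas and Kruyswijk \cite{EK}. Items 1 and 2 are recorded in \cite[Lemma 2.4]{Z3}. Item 3 is a special case of \cite[Theorem 1.2]{Z1}.
\end{proof}

We call $x_1,\ldots,x_t\in G$ \emph{dissociated} if their $2^t$ subset sums are distinct. Equivalently, no $x_i$ is a combination of the preceding elements with coefficients in $\{0,\pm1\}$. In this case $t\le N$.

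The $j$th invariant factor of a subquotient of $G$ divides $q_j$. Hence, if a subquotient $K$ is generated by $j$ elements, then
\begin{equation}\label{e1}
 |K|\ \text{ divides }\ q_1\cdots q_j,
\end{equation}
and $|K|=q_1\cdots q_j$ implies $K\cong C_{q_1}\oplus\cdots\oplus C_{q_j}$. We call $(g_1,\ldots,g_s)$ a \emph{tower} if $K_j=\langle g_1,\ldots,g_j\rangle$ has order $q_1\cdots q_j$ for every $j\in[1,s]$.

\begin{lemma}\label{l2}
Let $(g_1,\ldots,g_s)$ be a tower, and let $j\in[1,s]$.
\begin{enumerate}
\item Every element of $K_j$ can be written as $\sum_{i\le j}y_ig_i$, with each $y_i$ in any prescribed complete residue system modulo $q_i$.
\item If $\sum_{i\le j}y_ig_i=0$, then $q_j$ divides $y_1,\ldots,y_j$.
\item If $q_{s+1}\mid q$, then $qG=qK_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $g_i$ has order $q_i$ modulo $K_{i-1}$. The images of $g_1,\ldots,g_j$ generate $K_j/q_jK_j\cong C_{q_j}^j$, so they form a basis of this group. This gives Item 2. Finally, $q_{s+1}K_s$ and $q_{s+1}G$ both have order $\prod_{i\le s}(q_i/q_{s+1})$, which gives Item 3.
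\end{proof}

We also need a standard majorization inequality.

\begin{lemma}\label{l3}
Let $a_1\ge\cdots\ge a_t>0$ and $b_1,\ldots,b_t>0$ satisfy $a_1\cdots a_j\le b_1\cdots b_j$ for all $j\in[1,t]$. Then
\[
 \sum_{i=1}^t(b_i-a_i)\ge b_1-a_1-a_1\log(b_1/a_1)\ge0.
\]
\end{lemma}

\begin{proof}
Partial summation gives $\sum_ia_i\log(b_i/a_i)\ge0$, and each of the numbers $b_i-a_i-a_i\log(b_i/a_i)$ is nonnegative.
\end{proof}

\section{Long sequences with distinct subsums}\label{s3}

We call a sequence $P$ \emph{proper} if distinct subsequences of $P$, taken as multisets, have distinct sums. Its \emph{defect} is $\delta(P)=\mathsf D^*(G)-|P|$. In this section we show that a proper sequence of small defect is supported mostly on a tower, and that it has only short zero-sum free extensions. The inequality $\delta(P)\ge1$ is closely related to the theorem of Klopsch and Lev \cite{KL} that the largest positive diameter of $G$ equals $\mathsf D^*(G)-1$.

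\begin{lemma}\label{l4}
Let $P=g_1^{v_1}g_2^{v_2}\cdots$ be proper, with distinct $g_j$ and $v_1\ge v_2\ge\cdots$. Then $\delta=\delta(P)\ge1$. If $s$ is the number of indices $j$ with $q_j\ge16\delta$, then $(g_1,\ldots,g_s)$ is a tower, $q_j/2\le v_j<q_j$ for $j\in[1,s]$, and
\[
 \sum_{j=1}^s(q_j-1-v_j)<\delta.
\]
\end{lemma}

\begin{proof}
Set $g_j=0$ and $v_j=0$ for $j>|\supp(P)|$, and let $K_j=\langle g_1,\ldots,g_j\rangle$. Suppose that $(g_1,\ldots,g_{j-1})$ is a tower and that $q_i/2\le v_i<q_i$ for $i<j$. This is no condition when $j=1$.

By Lemma \ref{l2}.1, every element of $K_{j-1}$ has the form $\sum_{i<j}y_ig_i$ with $|y_i|\le v_i$. Since $P$ is proper, the subsums of $\prod_{i\ge j}g_i^{v_i}$ are therefore distinct modulo $K_{j-1}$. By \eqref{e1},
\[
 (v_j+1)\cdots(v_l+1)\le|K_l|/|K_{j-1}|\le q_j\cdots q_l\qquad\text{for all }l\ge j.
\]
With $a=v_j+1\le q_j$, Lemma \ref{l3} gives
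\begin{equation}\label{e2}
 \delta-1-\sum_{i<j}(q_i-1-v_i)=\sum_{i\ge j}(q_i-1-v_i)\ge q_j-a-a\log(q_j/a)\ge0.
\end{equation}
The case $j=1$ shows that $\delta\ge1$.

The expression $q_j-a-a\log(q_j/a)$ decreases in $a$ for $a\le q_j$, and it exceeds $q_j/16$ at $a=2q_j/3$. If $j\le s$, then \eqref{e2} yields $a>2q_j/3$, and so $v_j\ge q_j/2$. The index $|K_j|/|K_{j-1}|$ divides $q_j$ and is at least $a$, so it equals $q_j$. This completes the induction. The last assertion is \eqref{e2} for $j=s+1$.
\end{proof}

\begin{proposition}\label{p1}
Let $P$ be proper with defect $\delta$, and let $PS$ be zero-sum free.
\begin{enumerate}
\item We have $|S|<17N\delta$.
\item If every prime divisor of $|G|$ is at least $16\delta$, then $|PS|<\mathsf D^*(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{l4} and set $b_j=q_j-1-v_j$. If $s=0$, then $|S|<\mathsf D(G)<16N\delta$ by Lemma \ref{l1}. Suppose that $s\ge1$. Choose $q<16\delta$ maximal with $q_{s+1}\mid q\mid q_s$, and choose a prime $p$ with $pq\mid q_s$. Then $pq\ge16\delta$.

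Suppose that $S$ has $t$ disjoint nontrivial subsequences whose sums $z_1,\ldots,z_t$ lie in $qG$. By Lemma \ref{l2}.3, we may write $z_i=q\sum_{j\le s}c_{ij}g_j$ with $c_{ij}\in\mathbb Z$. For a nonempty set $I\subset[1,t]$, write
\[
 -\sum_{i\in I}z_i=\sum_{j\le s}y_jg_j\qquad\text{with }y_j\in[0,q_j-1].
\]
Since $PS$ is zero-sum free, there is $j$ with $y_j>v_j$, that is, with $q_j-y_j\in[1,b_j]$. Lemma \ref{l2}.2 gives $q_j-y_j\equiv q\sum_{i\in I}c_{ij}\pmod{pq}$. Hence the polynomial
\[
 F=\prod_{j=1}^s\ \prod_{1\le b\le b_j/q}\Big(b-\sum_{i=1}^tc_{ij}X_i\Big)\in\mathbb F_p[X_1,\ldots,X_t]
\]
vanishes at every nonzero point of $\{0,1\}^t$. It does not vanish at $0$, because $b_j/q<p$. As in the theorem of Alon and F\"uredi \cite{AF}, this forces $\deg F\ge t$, since a polynomial of smaller degree has alternating sum zero over $\{0,1\}^t$. Therefore
\[
 t\le\frac1q\sum_{j\le s}b_j<\frac{\delta}{q}.
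\]

Since $\mathsf D(G/qG)\le Nq$, we may take $t=\lfloor|S|/(Nq)\rfloor$. This gives $|S|<N(\delta+q)<17N\delta$. Under the hypothesis of Item 2, we have $s=r$ and $q=1$. We may then take $t=|S|$, and we obtain $|S|<\delta$.
\end{proof}

\section{Products of two atoms with marked length sets}\label{s4}

Let $\gamma,k\in\mathbb N$, and let $L\subset\mathbb N$ be finite with $\min L=2$ and $\max L=c$. We call $L$ \emph{$(\gamma,k)$-marked} if
\begin{enumerate}
\item[(M1)] $L\cap[c-\gamma-k,c]=\{c-\gamma,c\}$, and
\item[(M2)] $c-\gamma$ and $c$ are the only two elements of $L$ with difference $\gamma$.
\end{enumerate}
The aim of this section is the following structure theorem.

\begin{theorem}\label{t3}
There is an absolute constant $C_1$ with the following property. Let $U$ and $V$ be atoms over $G$ such that $\mathsf L(UV)$ is $(\gamma,205N)$-marked with maximum $c$. Then there is a proper sequence $P$ with $P\mid U$, $-P\mid V$, and
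\[
 1\le\delta(P)\le6\big(\mathsf D^*(G)-c+\gamma\big)+C_1N^8.
\]
\end{theorem}

We begin with sequences which have no long atoms. We lift such a sequence to a lattice and replace its set of subsums by a zonotope. The lift is a variant of the universal ambient group \cite[Section 5.5]{TV}. Zonotopes have been used to approximate sets of subsums in \cite{CFP} and, for the Davenport constant in fixed rank, in \cite{GGWZ}. Here we need all losses to be polynomial in $N$.

\begin{proposition}\label{p2}
Let $k\ge N$, and let $S$ and $T$ be zero-sum free sequences with $\sigma(ST)=0$. If every atom dividing $ST$ has length at most $k$, then
\[
 |ST|\le2\mathsf D^*(G)+13k^3N^5.
\]
\end{proposition}

\begin{proof}
For a sequence $A$, set $X(A)=\{0\}\cup\supp(A)\cup\supp(-A)$. We proceed in four steps.

\smallskip\noindent\emph{Step 1: setting aside a short subsequence.}
Every zero-sum sequence $A\mid ST$ has a zero-sum subsequence $Z$ with
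\[
 |Z|\le kN\qquad\text{and}\qquad X(AZ^{-1})\subset\Sigma_0(Z).
\]
To see this, start with the trivial sequence $Z$. As long as some term $x$ of $AZ^{-1}$ lies outside the symmetric set $\Sigma_0(Z)$, multiply $Z$ by an atom which divides $AZ^{-1}$ and contains $x$. Both $x$ and $-x$ are subsums of this atom, so the chosen terms are dissociated. Thus the process stops after at most $N$ steps.

Set $M=3kN^4$ and $A_0=ST$. Given $A_j$, obtain $A_{j+1}$ by removing $M$ such subsequences $Z$ in succession. There is $j\in[0,N]$ such that every element of $X(A_j)$ is a sum of $N$ elements of $X(A_{j+1})$. Otherwise, counterexamples $x_j\in X(A_j)$ would give $N+1$ dissociated elements $x_N,\ldots,x_0$. Fix such a $j$ and write
\[
 A=A_j,\qquad A'=A_{j+1},\qquad A=A'R,\qquad R=Z_1\cdots Z_M.
\]
Then $X(A')\subset\Sigma_0(Z_i)$ for every $i$, and
\begin{equation}\label{e3}
 |R|\le3k^2N^5,\qquad |ST|\le|A'|+3(N+1)k^2N^5.
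\end{equation}

\smallskip\noindent\emph{Step 2: the lift.}
Let $\Gamma$ be the abelian group with generators $[x]$, for $x\in X(A)$, and with the relations
\[
 [x_1]+\cdots+[x_l]=0\qquad\text{whenever }x_1+\cdots+x_l=0\text{ and }l\le2kN.
\]
In particular, $[0]=0$ and $[-x]=-[x]$. Let $\varphi\colon\Gamma\to G$ be given by $[x]\mapsto x$, and let $\pi\colon\Gamma\to E=\Gamma\otimes\mathbb R$ be the natural map. For $Y\mid A$, let $[Y]$ be the sum of the $[x]$ over the terms $x$ of $Y$. Since all atoms dividing $A$ have length at most $k$,
\begin{equation}\label{e4}
 [Y]=0\qquad\text{for every zero-sum sequence }Y\mid A.
\end{equation}

The identities found in Step 1 involve at most $kN+1$ terms each, so they hold in $\Gamma$. Hence a sum of at most $3kN^3$ generators is a sum of $M$ generators $[x]$ with $x\in X(A')$. Using one $Z_i$ for each of these, we see that it equals $[Y]$ for some $Y\mid R$.

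We claim that, for every $\xi\in\Gamma$,
\begin{equation}\label{e5}
 \pi(\xi)=\sum_{x\in X(A)}\theta_x\pi[x]\ \text{ with }\sum_x|\theta_x|\le N
 \quad\Longrightarrow\quad \xi=[Y]\text{ for some }Y\mid R.
\end{equation}
Choose a maximal dissociated family $a_1,\ldots,a_t$ in $X(A)$. Every $x\in X(A)$ is a combination of the $a_i$ with a coefficient vector $u_x\in\{0,\pm1\}^t$, and we take $u_{a_i}$ to be the $i$th unit vector. These identities also hold in $\Gamma$. Thus $\Gamma\cong\mathbb Z^t/\Lambda$, where $\Lambda$ is generated by the vectors $u_{x_1}+\cdots+u_{x_l}$ coming from the defining relations. Each of these has $\ell^1$-norm at most $2kN^2$. We note that $\dim E\le t\le N$.

If $u\in\mathbb Z^t$ represents $\xi$, then $u-\sum_x\theta_xu_x$ is a real linear combination of at most $N$ of these generators of $\Lambda$. By subtracting the integer parts of the coefficients, we may choose $u$ with
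\[
 \|u\|_1\le N^2+2kN^3\le3kN^3.
\]
So $\xi$ is a sum of at most $3kN^3$ generators, and \eqref{e5} follows.

\smallskip\noindent\emph{Step 3: a zonotope without lattice points.}
Write $A'=x_1\cdots x_l$, and consider the lattices $\Lambda_0=\pi(\Gamma)$ and $\Lambda_1=\pi(\ker\varphi)$ in $E$. The group $\Lambda_0/\Lambda_1$ is a subquotient of $G$. Since $[A']=0$, we have
\[
 \mathcal Z:=\Big\{\sum_{i=1}^l\theta_i\pi[x_i]:|\theta_i|\le\tfrac12\Big\}
 =\Big\{\sum_{i=1}^l\theta_i\pi[x_i]:0\le\theta_i\le1\Big\}.
\]
Let $\xi\in\ker\varphi$ with $\pi(\xi)\in\mathcal Z$. The coefficient vectors which represent $\pi(\xi)$ in the second description form a polytope. At a vertex of it, at most $\dim E\le N$ coordinates lie outside $\{0,1\}$. By \eqref{e5}, we obtain $\xi=[Y'Y]$ with $Y'\mid A'$ and $Y\mid R$. Since $\varphi(\xi)=0$, \eqref{e4} gives $\xi=0$. Therefore
\begin{equation}\label{e6}
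 \mathcal Z\cap\Lambda_1=\{0\}.
\end{equation}

Let $S_0$ consist of the terms $x$ of $A'$ which belong to $S$ and satisfy $\pi[x]=0$. Applying \eqref{e5} to $-[S_0]$, we find $Y\mid R$ with $\sigma(S_0Y)=0$. Since $S_0$ is zero-sum free, every atom in a factorization of $S_0Y$ meets $Y$. Hence $|S_0|\le k|R|$. The same argument applies to $T$. Thus at most $2k|R|$ of the vectors $\pi[x_i]$ are zero.

\smallskip\noindent\emph{Step 4: counting the nonzero vectors.}
Let $\mathcal X$ be the multiset of the nonzero vectors $\pi[x_i]$. It spans $E$. Call a subspace a flat if it is spanned by members of $\mathcal X$. We use the principal partition of $\mathcal X$, familiar from matroid theory. Start with $F_0=0$. As long as $F_{i-1}\ne E$, choose a flat $F_i\supsetneq F_{i-1}$ for which
\[
 \mu_i=\frac{|\mathcal X\cap(F_i\setminus F_{i-1})|}{d_i},\qquad\text{where }d_i=\dim F_i-\dim F_{i-1},
\]
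is maximal. The maximality implies $\mu_1\ge\mu_2\ge\cdots$.

It also implies that a flat between $F_{i-1}$ and $F_i$, of codimension $h$ in $F_i$, misses at least $h\mu_i$ members of $\mathcal X\cap F_i$. Choosing vectors one at a time, we find at least $d_i!\,\mu_i^{d_i}$ ordered ways to extend a basis of $F_{i-1}$ to one of $F_i$. So $\mathcal X$ contains at least $\mu_1^{d_1}\cdots\mu_i^{d_i}$ unordered bases of $F_i$, counted with multiplicity.

Normalize the volume on $F_i$ so that $\Lambda_0\cap F_i$ has covolume one, and let $j=\dim F_i$. The volume of a zonotope is the sum of the absolute determinants of the bases among its generators \cite{Sh}. Since $\mathcal Z\cap F_i$ contains the centred zonotope generated by $\mathcal X\cap F_i$, Minkowski's theorem together with \eqref{e6} and \eqref{e1} gives
\[
 \mu_1^{d_1}\cdots\mu_i^{d_i}\le\operatorname{vol}(\mathcal Z\cap F_i)
 \le2^j\,[\Lambda_0\cap F_i:\Lambda_1\cap F_i]\le2^jq_1\cdots q_j.
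\]

Let $\alpha_1\ge\alpha_2\ge\cdots$ be the list in which $\mu_i/2$ is repeated $d_i$ times. We have shown that $\sum_{h\le j}\log\alpha_h\le\sum_{h\le j}\log q_h$ whenever $j$ is the dimension of some $F_i$. Between two consecutive such values, the left side is linear in $j$ and the right side is concave. So the inequality holds for all $j\le\dim E$, and Lemma \ref{l3} yields
\[
 |\mathcal X|=2\sum_h\alpha_h\le2\sum_{h\le N}q_h\le2\mathsf D^*(G)+2N.
\]
Combining this with Step 3 and \eqref{e3}, we obtain
\[
 |ST|\le2\mathsf D^*(G)+2N+3(2k+N+1)k^2N^5\le2\mathsf D^*(G)+13k^3N^5.\qedhere
\]
\end{proof}

The next lemma explains the conditions (M1) and (M2).

\begin{lemma}\label{l5}
Let $B$ be a zero-sum sequence such that $\mathsf L(B)$ is $(\gamma,k)$-marked with maximum $c$. Then $B=W_1\cdots W_yB_1$, where $W_1,\ldots,W_y$ are atoms, $y\ge2$, and $\mathsf L(B_1)=\{c-y\}$. Moreover, either $y\le\gamma+k$ or $|W_i|>k$ for all $i$.
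\end{lemma}

\begin{proof}
Choose a zero-sum sequence $Y\mid B$ of minimal length such that, for some $y$,
\[
 \{y-\gamma,y\}\subset\mathsf L(Y)\qquad\text{and}\qquad c-y\in\mathsf L(BY^{-1}).
\]
This is possible because $B$ itself qualifies. Since $Y$ has two lengths, we have $y\ge2$. Set $B_1=BY^{-1}$. If $\ell\in\mathsf L(B_1)$, then $\ell+y-\gamma$ and $\ell+y$ lie in $\mathsf L(B)$. So $\ell=c-y$ by (M2).

Write $Y=W_1\cdots W_y=A_1\cdots A_{y-\gamma}$ with atoms $W_i$ and $A_i$. Assume that $y-\gamma>k$ and, say, $|W_1|\le k$. Then $W_1$ divides a product $Y'\ne Y$ of $h\le k$ of the $A_i$. Choose a factorization of $Y'$ which contains $W_1$, and let $h'$ be its length. Then $c-\gamma-h+h'\in\mathsf L(B)$, and (M1) gives $h'\in\{h,h+\gamma\}$.

If $h'=h+\gamma$, then $Y'$ has the properties required of $Y$. If $h'=h$, then $YW_1^{-1}$ has the lengths $y-1-\gamma$ and $y-1$, so it has these properties. Both cases contradict the minimality of $Y$.
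\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Set $k=205N$, $B=UV$, and $e=|B|-2c$. Since $c>2$, the element $0$ is not a term of $B$. So every atom dividing $B$ has length at least two, and a factorization of length $c$ contains at most $e/(k-1)$ atoms of length greater than $k$.

Write $B=W_1\cdots W_yB_1$ as in Lemma \ref{l5}. Remove atoms of length greater than $k$ from $B_1$ for as long as possible, and let $B_2$ be what remains. If $z$ atoms have been removed from $B$ altogether, then
\begin{equation}\label{e7}
 \mathsf L(B_2)=\{c-z\}\qquad\text{and}\qquad 2\le z\le\gamma+k+\frac{e}{k-1}.
\end{equation}
Since $y\ge2$, the product $W_1\cdots W_y$ meets both $U$ and $V$. Hence $B_2=ST$ with zero-sum free sequences $S\mid U$ and $T\mid V$.

Fix a factorization of $B_2$. Each pair in it has one term in $S$ and one in $T$. So the product of these pairs is $P(-P)$, with $P\mid S$ and $-P\mid T$.

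We show that $P$ is proper. Otherwise, choose distinct subsequences $P_1,P_2$ of $P$ with equal sums and with $|P_1|+|P_2|$ minimal. Their supports are disjoint, and $A=P_1(-P_2)$ is an atom of length at least three. Then $A(-A)$ divides $B_2$ and has the lengths $2$ and $|A|$, contrary to \eqref{e7}.

The other atoms in our factorization have length at least three, so $|B_2|\ge3(c-z)-|P|$. By Proposition \ref{p2}, the defect $\delta=\delta(P)$ satisfies
\begin{equation}\label{e8}
 \delta\le3\big(\mathsf D^*(G)-c\big)+3z+13k^3N^5.
\end{equation}
On the other hand, deleting from $U$ one term outside $P$ leaves a zero-sum free sequence. Proposition \ref{p1}.1 therefore gives $|U|\le|P|+17N\delta\le c+17N\delta$. The same bound holds for $|V|$. Thus $e\le34N\delta$, and \eqref{e7} yields $3z\le3\gamma+3k+\delta/2$. Inserting this in \eqref{e8}, we obtain
\[
 \delta\le6\big(\mathsf D^*(G)-c+\gamma\big)+6k+26k^3N^5.
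\]
Finally, $\delta\ge1$ by Lemma \ref{l4}.
\end{proof}

\section{Cross numbers and the rank of the class group}\label{s5}

We shall apply Theorem \ref{t3} both to $G$ and to an unknown group $G'$ with the same system of length sets. For this we need an upper bound for $|G'|$. We obtain it from the gaps which can follow the minimum of a long length set. Call an atom $U$ over $G$ \emph{stiff} if, for every $l\in\mathbb N$, all elements of $\mathsf L(U^l)\setminus\{l\}$ are at least $l+2N+3$.

\begin{lemma}\label{l6}
Every stiff atom $U$ satisfies $\mathsf k(U)\le1$.
\end{lemma}

\begin{proof}
Let $U$ be a counterexample with $s=|\supp(U)|$ minimal.

Suppose first that $s\ge N+2$. Any $N+1$ elements of $\supp(U)$ fail to be dissociated. So there are nontrivial sequences $X$ and $Y$ such that $XY$ is a squarefree subsequence of $U$ and
\[
 \sigma(X)=\sigma(Y),\qquad |XY|\le N+1,\qquad \mathsf k(X)\ge\mathsf k(Y).
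\]
Set $U_1=UXY^{-1}$ and $U_2=UYX^{-1}$. An atom dividing $U_1$ does not divide $U$, so it contains all copies in $U_1$ of some term of $X$. Hence $\max\mathsf L(U_1)\le|X|$, and likewise $\max\mathsf L(U_2)\le|Y|$. Since $U_1U_2=U^2$ and $U$ is stiff, both $U_1$ and $U_2$ are atoms.

From $U_1^lU_2^l=U^{2l}$ we see that $U_1$ is stiff. Since $\mathsf k(U_1)\ge\mathsf k(U)$, the minimality of $s$ gives $\supp(U_1)=\supp(U)$. We can therefore repeat the argument indefinitely with the same $X$ and $Y$. This is impossible, because each repetition removes a copy of $Y$.

Thus $s\le N+1$. With $n=\exp(G)$, we have $n\mathsf k(U)\in\mathsf L(U^n)$. So there is a least $l\ge2$ such that $U^l=V_1\cdots V_\ell$ with atoms $V_i$ and $\ell\ne l$. Consider the polytope of all $\theta\in\mathbb R^\ell$ with
\[
 0\le\theta_i\le1\quad\text{for all }i,\qquad
 \sum_i\theta_i\mathsf v_g(V_i)=\mathsf v_g(U)\quad\text{for all }g\in\supp(U).
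\]
It contains $(1/l,\ldots,1/l)$, so it has a vertex with $\sum_i\theta_i\le\ell/l$. At most $s$ coordinates of this vertex lie outside $\{0,1\}$. Hence $U$ divides a product of at most $\ell/l+s$ of the $V_i$. Since $\mathsf L(U^{l-1})=\{l-1\}$, it follows that $\ell-\ell/l-s\le l-1$. This says that $(\ell-l)(1-1/l)\le s$. So $\ell\le l+2N+2$, a contradiction.
\end{proof}

\begin{proposition}\label{p3}
Suppose that $\mathsf D(G)\ge4$ and that $G'$ is a finite abelian group with $\mathcal L(G')=\mathcal L(G)$. Then $\mathsf r(G')\le4N+8$ and $|G'|\le2^{8N^2}$.
\end{proposition}

\begin{proof}
Set $n=\exp(G)$ and $t=2N+4$. Lemma \ref{l1}.1 gives $\exp(G')\le2^N$, so it suffices to bound the rank. If $n<2t$, then the bound also follows from Lemma \ref{l1}.1. Let $n\ge2t$. Then $\exp(G')=n$ by Lemma \ref{l1}.3.

Assume that $\mathsf r(G')>t$. Choose independent elements $g,e_1,\ldots,e_t\in G'$, where $\ord(g)=n$ and the $e_i$ have a common prime order $p$. Set
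\[
 h=g+e_1+\cdots+e_t,\qquad W=hg^{n-1}\prod_{i=1}^te_i^{p-1},\qquad B=W^p(-g)^{np}.
\]
For $j\in\mathbb N$, we have $2pj\in\mathsf L(B^j)$. Every atom dividing $B^j$ is one of
\[
 e_i^p,\quad g^n,\quad(-g)^n,\quad g(-g),\quad h^ag^{n-a}E_a,\quad h^a(-g)^aE_a,
\]
where $a\in[1,n]$ and $E_a=\prod_ie_i^{p\lceil a/p\rceil-a}$.

For such an atom $A$, let $a(A)=\mathsf v_h(A)$, and let $w(A)$ be the number of its terms in $\{h,g,-g\}$, divided by $n$. Consider a factorization of $B^j$ of length $\ell$. The numbers $w(A)$ add up to $2pj$. Counting the $e_i$ shows that exactly $t\sum_A(a(A)-\lceil a(A)/p\rceil)$ of its atoms have the form $e_i^p$. Summing over the remaining atoms, we get
\[
 \ell-2pj=\sum_A\Big(1-w(A)+t\big(a(A)-\lceil a(A)/p\rceil\big)\Big).
\]
A summand with $a(A)\ge2$ is at least $t-1$. Every other summand equals $0$ or $1-2/n$. If a sum of copies of $1-2/n$ is a positive integer, then it is at least $n/2-1\ge t-1$. Hence
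\begin{equation}\label{e9}
 \ell=2pj\qquad\text{or}\qquad\ell\ge2pj+2N+3.
\end{equation}
Furthermore, the decomposition
\[
 B=\big(g(-g)\big)^{(n-1)p}\cdot h^p(-g)^p\cdot\prod_{i=1}^t(e_i^p)^{p-1}
\]
shows that $\max\mathsf L(B^j)\ge(np+1)j$.

Choose atoms $U_1,\ldots,U_{2pj}$ over $G$ whose product has length set $\mathsf L(B^j)$. The maximum of this set is at most $\sum_i\max\{1,|U_i|/2\}$. So at least $2j/\mathsf D(G)$ of the $U_i$ have length greater than $n$. As $j$ grows, some fixed atom $U$ with $|U|>n$ occurs among them with unbounded multiplicity. By \eqref{e9}, this atom is stiff. Since $\mathsf k(U)\ge|U|/n>1$, this contradicts Lemma \ref{l6}.
\end{proof}

\section{Proofs of the main theorems}\label{s6}

We apply Theorem \ref{t3} to the following length sets, which come from the usual atoms built on a basis.

\begin{lemma}\label{l7}
Let $r=\mathsf r(G)\ge2$, and let $v_j\in[1,q_j-1]$ for $j\in[1,r]$. Then
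\[
 \Big\{2+\sum_{j\in I}(v_j-1):I\subset[1,r]\Big\}\cup\Big\{1+\sum_{j=1}^rv_j\Big\}\in\mathcal L(G).
\]
The two largest elements of this set differ by $r-1$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_r$ be a basis with $\ord(e_j)=q_j$. Set $h=\sum_je_j$, $h'=\sum_jv_je_j$, and
\[
 B=hh'\prod_{j=1}^re_j^{q_j-1}(-e_j)^{v_j}.
\]
In a factorization of $B$, every atom containing neither $h$ nor $h'$ is a pair. If $h$ and $h'$ lie in the same atom, then this atom is $hh'\prod_je_j^{q_j-1-v_j}$, and the length is $1+\sum_jv_j$.

Otherwise there are two choices for each $j$, and they can be made independently. Either $h$ is accompanied by $e_j^{q_j-1}$ and $h'$ by $(-e_j)^{v_j}$, or $h$ is accompanied by $-e_j$ and $h'$ by $e_j^{q_j-v_j}$. These choices leave $0$ and $v_j-1$ pairs $e_j(-e_j)$, respectively.
\end{proof}

In both proofs below, we write $r'$ and $q_j'$ for the rank and the invariant factors of $G'$, and we take
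\[
 N=8\lceil\log_2|G|\rceil^2.
\]
By Proposition \ref{p3}, both $|G|$ and $|G'|$ are at most $2^N$.

\begin{proof}[Proof of Theorem \ref{t2}]
We show that $\mathsf D^*(G')\le\mathsf D^*(G)+O(N^8)$. The same argument applies with the two groups interchanged.

If $G'$ is cyclic, then Lemma \ref{l1}.1 gives $\mathsf D^*(G')\le\max\{q_1,r+1\}\le\mathsf D^*(G)$. Suppose that $r'\ge2$. Set $d=206N$, and let $v_j\le q_j'-1$ be maximal with $v_j\equiv1\pmod d$. Lemma \ref{l7} provides a set $L\in\mathcal L(G')=\mathcal L(G)$ with maximum $c\ge\mathsf D^*(G')-dN$. All its other elements are congruent to $2$ modulo $d$, and the largest of them is $c-(r'-1)$. Hence $L$ is $(r'-1,205N)$-marked. Theorem \ref{t3} gives $c\le\mathsf D^*(G)+N+C_1N^8$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $p$ be the smallest prime divisor of $|G|$. If $C$ is large enough, then $\mathsf D(G)\ge4$ and
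\[
 p\ge16C_1N^8+1000N.
\]
By Lemma \ref{l1}.3, the two groups have the same exponent, so $p$ is also the smallest prime divisor of $|G'|$. From now on we use only these facts and the bound $2^N$ for the orders. Thus the roles of $G$ and $G'$ are symmetric. If one of the groups is cyclic, then it embeds in the other, and Lemma \ref{l1}.2 applies. So let $r,r'\ge2$.

Set $c=\mathsf D^*(G')$ and $\gamma=r'-1$. By Lemma \ref{l7},
\[
 L=\Big\{2+\sum_{j\in I}(q_j'-2):I\subset[1,r']\Big\}\cup\{c\}\in\mathcal L(G).
\]
Consider two distinct sums $\sum_{j\in I}(q_j'-2)$, and let $q$ be the largest value of $q_j'$ which occurs in them with different multiplicities. All smaller values are at most $q/p$. So the two sums differ by at least $q-2-Nq/p\ge p/2$.

Call $d\ge1$ a \emph{drop} if $c-d\in L$. We have shown that
\begin{equation}\label{e10}
 \text{$\gamma$ is the smallest drop, and distinct drops differ by at least $p/2$.}
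\end{equation}
In particular, $L$ is $(\gamma,205N)$-marked. Choose atoms $U,V$ over $G$ with $\mathsf L(UV)=L$. We proceed in four steps.

\smallskip\noindent\emph{Step 1: $\mathsf D^*(G)=\mathsf D^*(G')$ and $V=-U$.}
Suppose that $c\ge\mathsf D^*(G)$. Theorem \ref{t3} gives a proper sequence $P$ with $P\mid U$, $-P\mid V$, and $\delta(P)\le p/16$. By Proposition \ref{p1}.2, both $|U|$ and $|V|$ are at most $\mathsf D^*(G)$. Since $2c\le|UV|$, we obtain $|U|=|V|=c=\mathsf D^*(G)$. Thus $UV$ is a product of pairs, and $V=-U$.

In particular, $\mathsf D^*(G')>\mathsf D^*(G)$ is impossible. By symmetry the two numbers are equal, so the preceding conclusions hold in any case.

\smallskip\noindent\emph{Step 2: $U=h\prod_{j=1}^rg_j^{q_j-1}$ for a tower $(g_1,\ldots,g_r)$ and a further element $h$.}
By Lemma \ref{l4}, $P$ is divisible by $\prod_{j\le r}g_j^{v_j}$, where $(g_1,\ldots,g_r)$ is a tower and
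\begin{equation}\label{e11}
 v_j\ge q_j-p/16\ge q_j/2+\gamma+2.
\end{equation}
By Lemma \ref{l2}, we have $-q_jg_j=\sum_{i<j}y_ig_i$ with $0\le y_i\le q_i-q_j\le v_i$. If $g_j^{q_j}$ divided $U$, this would give a nontrivial zero-sum subsequence of $U$ of length less than $c$. Hence $\mathsf v_{g_j}(U)<q_j$ for all $j$. Let $J$ consist of the terms of $U$ outside $\{g_1,\ldots,g_r\}$. Since $|U|=\mathsf D^*(G)$, we have $|J|\ge1$, and it suffices to prove that $|J|=1$.

A \emph{relation} is a nonzero vector $x\in\mathbb Z^{\supp(U)}$ with $\sum_gx_gg=0$. For a relation $x$, set
\[
 A(x)=\prod_{x_g>0}g^{x_g}\prod_{x_g<0}(-g)^{-x_g}\qquad\text{and}\qquad |x|=|A(x)|.
\]
Since $|G|$ is odd and $|U|>2$, the supports of $U$ and $-U$ are disjoint. So every atom dividing $A(x)$ has length at least three.

Suppose that $x_1,\ldots,x_t$ are relations with sum zero and with $\sum_i|x_{i,g}|\le2\mathsf v_g(U)$ for all $g$. Then $U(-U)$ is the product of the $A(x_i)$ and of some pairs. Therefore
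\begin{equation}\label{e12}
 \sum_{i=1}^t\Big(\frac{|x_i|}2-\ell_i\Big)\ \text{ is a drop for every choice of }\ell_i\in\mathsf L(A(x_i)).
\end{equation}

A factorization of length $c-\gamma$ contains an atom $A(x)$ with $3\le|x|\le2\gamma+2$. Applying \eqref{e12} to $x,-x$ and using \eqref{e10}, we get $|x|=\gamma+2$.

For $z\in\supp(J)$, Lemma \ref{l2}.1 provides a relation $y$, supported on $\{z,g_1,\ldots,g_r\}$, with $y_z=\pm1$ and $|y_{g_j}|\le q_j/2$. Since $P$ is proper, $A(y)$ is an atom. So $d_1=|y|-2$ is a drop. If $|x_z|<\mathsf v_z(U)$, then \eqref{e11} allows us to apply \eqref{e12} to $x,-x,y,-y$. This gives the drop $d_1+\gamma$, contrary to \eqref{e10}. Hence $|x_z|=\mathsf v_z(U)$ for all $z\in\supp(J)$.

Assume that $|J|\ge2$. Fix $z$ and $y$ as above, with $y_z$ and $x_z$ of the same sign. Then $w=x-y$ is nonzero on $\supp(J)$, so it is a relation. By \eqref{e11}, we have $|w_{g_j}|\le v_j$. Thus every atom dividing $A(w)$ contains a term of $J(-J)$, and any $\ell\in\mathsf L(A(w))$ satisfies $\ell<|x|$. Applying \eqref{e12} to $w,-w$ and to $-x,y,w$, we obtain the drops
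\[
 d_2=|w|-2\ell\qquad\text{and}\qquad d_3=\frac{d_1+d_2+\gamma}2.
\]
Since $|d_1-d_2|\le3|x|<p/2$, \eqref{e10} gives $d_1=d_2$. But then $d_3=d_1+\gamma/2$, which contradicts \eqref{e10}.

\smallskip\noindent\emph{Step 3: some lengths of $U(-U)$ are invariant factors of $G'$.}
Call $y\in\mathbb Z^r$ a \emph{representation} if $\sum_jy_jg_j=-h$ and $|y_j|<q_j$ for all $j$. One representation is $u=(q_1-1,\ldots,q_r-1)$.

The sequence $Uh^{-1}$ is proper. So in a factorization of $U(-U)$, every atom containing neither $h$ nor $-h$ is a pair. Either $h(-h)$ is also one of the atoms, or the atom containing $h$ corresponds to a representation and the atom containing $-h$ is its negative. Conversely, every representation gives such a factorization. Hence $L$ consists of $c$ and of the numbers
\[
 \lambda(y)=2+\sum_{j=1}^r(q_j-1-|y_j|),
\]
where $y$ runs through the representations. By Lemma \ref{l2}.2, all $y_j$ are congruent to $-1$ modulo $q_r$. Since $r\ge2$, this gives $\lambda(y)<c$.

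If $y\ne u$ and $j$ is the largest index with $y_j\ne u_j$, then $y_j=-1$. So $\lambda(y)\ge q_j\ge q_r$. Since $q'_{r'}\in L\setminus\{2,c\}$, it follows that $q_r\le q'_{r'}$. By symmetry,
\begin{equation}\label{e13}
 q_r=q'_{r'}.
\end{equation}

For $j\in[1,r]$, write
\[
 q_jg_j+\sum_{i<j}a_{ij}g_i=0\qquad\text{with }a_{ij}\in[0,q_i-1].
\]
By Lemma \ref{l2}.2, every $a_{ij}$ is divisible by $q_j$. Subtracting the coefficients of this identity from $u$ gives a representation $y$ with
\[
 \lambda(y)=\lambda_j:=q_j+\sum_{i<j}a_{ij}.
\]
Write $\lambda_j=2+\sum_{i\in I}(q_i'-2)$. By \eqref{e13}, reduction modulo $q_r$ gives $2|I|\equiv2$, and so $|I|=1$. Thus
\begin{equation}\label{e14}
 \text{$\lambda_j$ is an invariant factor of $G'$ and is divisible by $q_j$.}
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Assume that $G\not\cong G'$, and let $k$ be minimal with $q_k\ne q_k'$. Then $k\ge2$. Steps 1 to 3 hold with the groups in either order, so we may assume that $q=q_k$ is smaller than $q'=q_k'$. By Step 1,
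\[
 \mu:=\sum_{j\ge k}(q_j-1)=\sum_{j\ge k}(q_j'-1).
\]
Hence $q'-1\le\mu\le N(q-1)$, which gives $1<q<q'\le Nq$. Since $p>N$, it follows that $q\nmid q'$.

The number $M=q_{k-1}=q'_{k-1}$ is a common multiple of $q$ and $q'$, so $M\ge pq$. The invariant factors of $G'$ which are smaller than $q'$ are at most $q'/p<q$. Therefore every invariant factor of $G'$ which is divisible by $q$ is divisible by $M$.

Let $s$ be the multiplicity of $q$ as an invariant factor of $G$, and let $j\in[k,k+s-1]$. For $k\le i<j$, we have $a_{ij}=0$, because $a_{ij}$ is a multiple of $q$ in $[0,q-1]$. By \eqref{e14}, $M$ divides $\lambda_j$. Hence
\begin{equation}\label{e15}
 \sum_{i<k}a_{ij}\equiv-q\pmod M.
\end{equation}

Subtract from $u$ the coefficients of the $s$ identities belonging to these indices $j$. Then use Lemma \ref{l2}.1 to move the $i$th entry into $[-q_i+1,0]$ for each $i<k$. By Lemma \ref{l2}.2, this changes those entries only by multiples of $M$. We obtain a representation $y$ with $y_j=-1$ for $j\in[k,k+s-1]$, with $y_j=u_j$ for $j\ge k+s$, and with
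\[
 y_i\le0\quad\text{and}\quad y_i\equiv-1-\sum_{j=k}^{k+s-1}a_{ij}\pmod M\qquad\text{for }i<k.
\]
By \eqref{e15},
\[
 \lambda(y)-2=s(q-2)+\sum_{i<k}(q_i-1+y_i)\equiv2sq-2(s+k-1)\pmod M.
\]
So $\lambda(y)-2$ is congruent modulo $M$ to an element of $[2sq-2N,2sq]$.

On the other hand, $\lambda(y)-2=\sum_{j\in I}(q_j'-2)$ for some $I$. This is congruent modulo $M$ to an element of $[-2N,\mu]$. The two statements are incompatible, because
\[
 \mu\le sq+Nq/p<2sq-2N\qquad\text{and}\qquad 2sq+2N<pq\le M.
\]
Hence $G\cong G'$.
\end{proof}

\section{Concluding remarks and further problems}\label{s7}

Theorem \ref{t3} and Proposition \ref{p3} need no hypothesis on the prime divisors of $|G|$, but we obtain the isomorphism type only when these primes are large. Three questions remain.

\medskip\noindent\textbf{1. Small prime divisors.}
The hypothesis of Theorem \ref{t1} serves three main purposes. It prevents $G'$ from having small invariant factors, it gives the exact bound in Proposition \ref{p1}.2, and it keeps distinct invariant factors far apart. The last property is behind \eqref{e10} and Step 4. Does the conclusion of Theorem \ref{t1} hold when only the smallest invariant factor of $G$ is assumed to exceed a fixed power of $\log|G|$?

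\medskip\noindent\textbf{2. The exact value of $\mathsf D^*(G)$.}
An affirmative answer to the Characterization Problem would remove the error term from Theorem \ref{t2}. A first step would be to settle the following question. If $S$ and $T$ are zero-sum free, $\sigma(ST)=0$, and $\mathsf L(ST)=\{c\}$, is $c<\mathsf D^*(G)$? This holds when $T=-S$, since $S$ is then proper. It also holds when $\mathsf D(G)=\mathsf D^*(G)$, since $c\le|S|$.

\medskip\noindent\textbf{3. Bounds in terms of the rank.}
Our estimates depend on $\log|G|$, mainly through the size of dissociated sets. Can $\log|G|$ be replaced by a polynomial in $\mathsf r(G)$ in Theorems \ref{t1} and \ref{t2}? Our approach would first require a polynomial bound for $\mathsf r(G')$ in terms of $\mathsf r(G)$, in place of Proposition \ref{p3}.

\end{document}
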